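\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\GG}{\mathbb G}\newcommand{\FF}{\mathbb F}
\newcommand{\sC}{\mathscr C}\newcommand{\sL}{\mathscr L}\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}\newcommand{\sP}{\mathscr P}\newcommand{\sU}{\mathscr U}
\newcommand{\cW}{\mathcal W}\newcommand{\cM}{\mathcal M}\newcommand{\cY}{\mathcal Y}
\newcommand{\cX}{\mathcal X}\newcommand{\cS}{\mathcal S}\newcommand{\cZ}{\mathcal Z}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\bd}{\mathbf d}\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\vir}{\mathrm{vir}}\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\lam}{\lambda}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
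\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\begin{document}

\title{The initial data left by MSP relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Localization on the moduli of Mixed-Spin-P fields evaluates the GW and FJRW invariants
of the Fermat quintic, genus by genus, up to finitely many initial data. Chang, Li, Li
and Liu made two conjectures on removing these data by further localization relations.

We prove the first conjecture and disprove the second. More precisely, we show that the
relations of genus $g\ge2$, with arbitrary narrow markings and descendant insertions and
including those of NMSP fields, leave exactly $\lfloor(2g-2)/5\rfloor$ free parameters.
\end{abstract}

\maketitle

\section{Introduction}

Mixed-Spin-P (MSP) fields were introduced by Chang, Li, Li and Liu in \cite{CLLL}.
In \cite{CLLL2} they used them to give an algorithm for the GW invariants $N_{g,d}$ of the
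quintic threefold, and for the FJRW invariants $\Theta_{g,m}$ of the Fermat quintic with
$m$ insertions $\frac25$, where $m\equiv 2g-2 \bmod 5$. In each genus the algorithm needs
finitely many initial data. We determine which of them the MSP relations themselves
can supply.

\smallskip

Fix $r\ge1$. An MSP field
\begin{equation}\label{field}
\xi=(\Sigma,\sC,\sL,\sN,\varphi,\rho,\mu,\nu),\qquad \mu=(\mu_1,\dots,\mu_r),
\end{equation}
is a pointed twisted curve with two invertible sheaves and a list of sections
(Definition \ref{def-msp}). The fields of \cite{CLLL} are those with $r=1$; for general
$r$ they are the NMSP fields of \cite{CGLL}. Stable fields of genus $g$, narrow marking
types $\gamma$ and bidegree $\bd=(d_0,d_\infty)$ form a stack $\cW$, on which $T=\GG_m^r$
acts by scaling $\mu$, with weights $t=(t_1,\dots,t_r)$. Since the virtual cycle of $\cW$
is properly supported, every insertion $\alpha$ gives a relation
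\begin{equation}\label{rel}
\sum_{F\subset\cW^T}\int_{[F]^\vir_\loc}\frac{\alpha}{e(N^\vir_F)}\ \in\ \QQ[t].
\end{equation}
For instance, when $r=1$, $\gamma=\emptyset$ and $\alpha=1$, the sum is a multiple of
$t^{g-1-d_0-d_\infty}$, and \eqref{rel} says that it vanishes for $d_0+d_\infty\ge g$.

Let $g\ge 2$. The terms of \eqref{rel} having a GW or FJRW vertex of genus $g$ are linear
in the $N_{g,d}$ and $\Theta_{g,m}$. The other terms are made of Hodge integrals and
invariants of lower genus \cite{CLLL2,CL,CGLL}. As in \cite{CLLL2}, we regard these, and
$N_{g,0}$, as known. Then \eqref{rel} is a system of linear equations in the unknowns
$N_{g,d}$, $d>0$, and $\Theta_{g,m}$. We call it the system of \emph{genus $g$ relations}.

By \cite[Cor.\,1.3]{CLLL2}, the relations with $d_0d_\infty=0$ determine all unknowns from
$$A_g=\{\Theta_{g,m}\}_{m\le 2g-2},\qquad P_g=\{\Theta_{g,m}\}_{2g-2<m<7g-2},\qquad
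N_g=\{N_{g,d}\}_{0<d<g}.$$
Two conjectures were made on these sets, both for $r=1$ and $\alpha=1$.
\begin{enumerate}
\item[(I)] \cite[Conj.\,1.4]{CLLL2}. Given $A_g$, the relations with $d_0,d_\infty>0$
effectively determine $N_g$ from $P_g$, and conversely.
\item[(II)] \cite[\S4]{CLLL3}, \cite[Conj.\,10.4]{CLLL4}. The relations with $d_0=0$,
markings allowed, effectively evaluate all $\Theta_{g,m}$.
\end{enumerate}

We prove (I) in a stronger form: $A_g$ alone determines both $N_g$ and $P_g$.
This also confirms the speculation on $N_g$ in \cite[\S4]{CLLL3}. Let
$$E_k(s)=(1-4s)^{\frac{g-1}2}\Bigl(\frac2{1+\sqrt{1-4s}}\Bigr)^k .$$

\begin{theo}\label{thm1}
Let $r=1$, $\gamma=\emptyset$, $\alpha=1$, and $k\ge1$. There are infinitely many $j\ge1$
such that $k+2j\ge g$ and the coefficient of $s^j$ in $E_k$ is non-zero. For each such $j$,
\begin{enumerate}
\item the relation of bidegree $(k+j,j)$ expresses $N_{g,k}$ in terms of $A_g$ and
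$\{N_{g,d}\}_{d<k}$;
\item the relation of bidegree $(j,k+j)$ expresses $\Theta_{g,2g-2+5k}$ in terms of the
$\Theta_{g,m}$ with smaller $m$.
\end{enumerate}
\end{theo}

Our main result solves the full system.

\begin{theo}\label{thm2}
The common solutions of the genus $g$ relations, for all $r$, $\gamma$, $\bd$ and $\alpha$,
form an affine space of dimension $\lfloor(2g-2)/5\rfloor$. The unknowns $\Theta_{g,m}$
with $m<2g-2$ are coordinates on it.
\end{theo}

Thus the genus $g$ relations determine the genus $g$ invariants for $g=2,3$, and for no
$g\ge4$. Conjecture (II) fails in every genus $g\ge2$:

\begin{theo}\label{thm3}
The genus $g$ relations with $d_0=0$, for all $r$, $\gamma$ and $\alpha$, have a common
solution with arbitrarily prescribed values of $A_g$.
\end{theo}

In \cite{CLLL3} a verification of (II) for $\Theta_{2,2}$ is reported without details. By
Theorem \ref{thm3}, it cannot rest on the genus two relations with $d_0=0$ alone. By
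Theorem \ref{thm2}, $\Theta_{2,2}$ is determined once $d_0>0$ is allowed. Our statements
concern the induction on the genus, in which the conjectures were posed. We do not
consider using relations of higher genus to find invariants of genus $g$.

\smallskip

The number $\lfloor(2g-2)/5\rfloor$ is that of the holomorphic ambiguities which survive
the constant map, conifold gap and orbifold conditions of Huang--Klemm--Quackenbush
\cite{HKQ}. That so many numbers suffice to compute the actual invariants is now known,
through the BCOV Feynman rule \cite{CGL}, the conifold gap \cite{CGYZ}, and the work on
orbifold regularity and the all genus LG/CY correspondence \cite{GJR,CCF,LGCY}.
Theorem \ref{thm1} identifies the individual MSP relations which perform this reduction.
Theorem \ref{thm2} shows that no relation \eqref{rel} of genus $g$ goes further. The closest
earlier work is that of Chang--Chao--Fan \cite{CCF}, where the quadratic equation of
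Proposition \ref{quad} is obtained from genus zero mirror theorems. Our proofs use none of
these results, and no mirror theorem.

To construct solutions of the homogeneous system, we fix the curve, drop the
superpotential, and let a torus scale $\varphi$, as for the formal quintic \cite{LP}.
After trimming the rational tails and counting dimensions, by the method of Chang--Li
\cite[\S\S4,\,6]{CL}, the lowest order part of the localization formula has the same
coefficients as \eqref{rel}. Its poles in the new equivariant parameters are the
solutions we need.

\section{Vertices of genus $g$}

We use rational coefficients, and replace tori by finite covers when needed.

\subsection{MSP fields}
Let $\zeta=\exp(2\pi\sqrt{-1}/5)$.

\begin{defi}[\cite{CLLL,CGLL}]\label{def-msp}
An MSP field \eqref{field} consists of a pointed twisted curve $\Sigma\subset\sC$,
invertible sheaves $\sL$, $\sN$ with $\sL\oplus\sN$ representable, and sections
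$$\varphi\in H^0(\sL)^{\oplus5},\quad \rho\in H^0(\sP),\quad
\mu\in H^0(\sL\otimes\sN)^{\oplus r},\quad \nu\in H^0(\sN),$$
where $\sP=\sL^{-5}\otimes\omega^{\log}_\sC$, such that $(\varphi,\mu)$, $(\rho,\nu)$ and
$(\mu,\nu)$ are nowhere zero. It is stable if it has finitely many automorphisms. Its
bidegree is $(d_0,d_\infty)=(\deg\sL\otimes\sN,\deg\sN)$. A narrow marking is either a
stacky point where $\sL$ has monodromy $\zeta^k$, $1\le k\le4$, or a scheme point labeled
$(1,\rho)$ or $(1,\varphi)$, at which the named field must vanish.
\end{defi}

An \emph{insertion} is a polynomial in the classes $\psi_i$, $c_1(\sL|_{\Sigma_i})$,
$c_1(\sN|_{\Sigma_i})$ and $\eta_i$. Here $\eta_i$ is the pullback of the cotangent class of
$\Mbar_{g,1}$ by the morphism that keeps only the $i$-th marking.

By \cite{CLLL,CGLL}, $\cW$ is a separated DM stack with a $T$-equivariant perfect
obstruction theory. The differential of $\rho\sum\varphi_i^5$ defines a cosection, whose
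degeneracy locus is proper and contains all fields with $\varphi=0$. The localization
formula giving \eqref{rel} is that of \cite{GP,CKL}.

A $T$-fixed value of the fields has \emph{level} $0$ if $\mu=0$, level $1$ if
$\varphi=\rho=0$, and level $\infty$ if $\nu=0$. In the last two cases exactly one $\mu_j$ is
non-zero. A \emph{vertex} of a $T$-fixed field is a connected component of the locus
in $\sC$ where the value is $T$-fixed. We need the following two moduli of genus $g$
vertices, with their cosection localized cycles.
\begin{itemize}
\item[($0$)] The stack of degree $d$ stable maps to $\PP^4$ with a $p$-field $\rho$, and
markings labeled $(1,\rho)$. Its cycle is the flat pullback of a zero cycle on the
unmarked stack, of degree $\pm N_{g,d}$ \cite{CLp,CLLL2}.
\item[($\infty$)] The stack of $5$-spin curves with five fields $\varphi$, and markings of
types $k_i$. Type $k\le4$ means $\zeta^k$, and type $5$ means $(1,\varphi)$. Its cycle has
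dimension $\sum(2-k_i)$, and is a flat pullback under forgetting a marking of type $1$
\cite[Thm.\,4.5]{CLL}. For $m$ markings of type $2$, its degree is $\Theta_{g,m}$.
\end{itemize}
The signs will be absorbed in the unknowns.

\subsection{Trimming the tails}

\begin{defi}
A tail is a stable genus zero MSP field with a distinguished marking $x$, at which no
vanishing is imposed, and whose other markings are narrow.
\end{defi}

For a quintic monomial $\varphi^I$, the product $\rho\varphi^I$ on a tail is a section of
$\omega_\sC(x)$, hence is zero. So $\rho\varphi=0$ on a tail, and tails of given numerical
data form a proper stack (Proposition \ref{proper}).

Consider a $T$-fixed field with a vertex $\sC_v$ of genus $g$ and level $b\in\{0,\infty\}$.
The rest of the curve is a union of tails, each attached at its point $x$. The torus acts
non-trivially on the tangent line of the tail at $x$, so these nodes persist in $T$-fixed
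families.

\begin{lemm}\label{trim}
The contribution of such fields to \eqref{rel} is a finite sum of integrals
$\int_{[\cM]^\vir_\loc}\beta$, where $\cM$ is a stack of the form $(0)$ or $(\infty)$.
The class $\beta$ is the product of
\begin{enumerate}
\item $1/e_T(R\pi_*\sU^{\rm mov})$, where $\sU^{\rm mov}$ is the sum of the bundles of
those $\mu_j$ and $\nu$ that vanish on $\sC_v$;
\item for each marking of $\sC_v$, a power series over $\QQ(t)$ in $\psi_i$, $\eta_i$ and
$c_1(\sL|_{\Sigma_i})$.
\end{enumerate}
The series in (2) do not depend on $g$ or on the degree of $\sC_v$. They are
non-equivariant limits of $GL_5$-equivariant classes.
\end{lemm}

\begin{proof}
Let $\cX_0$ be the total space of $\sO_{\PP^4}(-5)$, and $\cX_\infty$ the inertia stack of
$[\CC^5/\bmu_5]$. Let $\cX_b^\circ\subset\cX_b$ be the locus $\rho\varphi=0$, which is
$\PP^4$ or the inertia stack of $B\bmu_5$. Order the tails, and let $\cY=\prod_{i=1}^n\cY_i$
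be the product of their $T$-fixed loci. Up to a finite \'etale cover, the fixed locus $F$
is the fiber product over $\cX_b^n$ of $\cY$ with the stack of fields on $\sC_v$ having no
condition at the nodes $x_i$.

Let $\sU$ be the sum of the bundles of all the fields. The exact sequence
\begin{equation}\label{seq}
0\to\sU|_{\sC_v}(-\textstyle\sum x_i)\to\sU\to\sU|_{\rm tails}\to0
\end{equation}
makes $F\to\cY$ virtually smooth. Its relative obstruction theory is that of fields on
$\sC_v$ with prescribed values at the $x_i$. The induced cosection of the relative
obstruction sheaf vanishes exactly where the field on $\sC_v$ is a critical point of
$\rho\sum\varphi_i^5$. This locus is proper. By the virtual pullback formula of
\cite[\S2]{CKL}, applied as in \cite[\S6]{CL}, the image of $[F]^\vir_\loc$ in this locus is
the cosection localized virtual pullback of $[\cY]^\vir$.

The cycle $[\cY]^\vir$ lives on $\cY_{\rm red}$, which maps to $(\cX_b^\circ)^n$. Over
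$\cY_{\rm red}$, the morphism $F\to\cY$, its obstruction theory and its cosection are base
changes of those of $\cM\to(\cX_b^\circ)^n$. Here a scheme node is labeled $(1,\rho)$ if
$b=0$, and $(1,\varphi)$ if $b=\infty$. Virtual pullback commutes with proper pushforward,
so we may first push forward from $\cY$ to the smooth stack $(\cX_b^\circ)^n$.

The virtual normal bundle of $F$ consists of those of the $\cY_i$, the smoothings of the
$x_i$, and $R\pi_*\sU^{\rm mov}(-\sum x_i)$. This gives (1), and the factor
$$e_T(\sU^{\rm mov}|_{x_i})\cdot\ev_*\frac{\alpha_i\cap[\cY_i]^\vir}
{e(N^\vir_{\cY_i})\,(-\psi_x-\psi_i)}$$
at $x_i$, up to a constant. Here $\alpha_i$ is the part of (a monomial of) $\alpha$ carried
by the tail, in which each class $\eta$ is replaced by that of $x_i$. The group $GL_5$ acts
on $\cY_i$ through $\varphi$, and this pushforward is $GL_5$-equivariant. A marking of $\sC$
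lying on $\sC_v$ contributes its own insertion.
\end{proof}

\subsection{The linear forms}
Let $\varpi:\cM\to\cM'$ forget all markings in case $(0)$, and the markings of type $1$
in case $(\infty)$. The cycle of $\cM'$ has dimension
\begin{equation}\label{delta}
\delta'=0\ \ \text{in case $(0)$},\qquad
\delta'=\sum_{k_i\ne1}(2-k_i)\le0\ \ \text{in case $(\infty)$}.
\end{equation}
By the projection formula the integral in Lemma \ref{trim} vanishes if $\delta'<0$.
If $\delta'=0$ it equals $\beta_0N_{g,d}$ or $\beta_0\Theta_{g,m}$, where $\beta_0\in\QQ(t)$
is the integral of $\beta$ over a fiber of $\varpi$. In case $(\infty)$, $\beta_0$ is
independent of the fiber, since the moduli of $5$-spin curves is connected \cite{Ja}.
In case $(0)$, it is given by Lemma \ref{curve} in terms of $g$ and $d$, by a formula
which makes sense for all $d\in\ZZ$.

Let $\mathbf e=\bigl((N_d)_{d\in\ZZ},(\Theta_m)_m\bigr)$ be a sequence in a field
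$\FF\supset\QQ$, with $N_d=0$ for $d\ll0$. Substituting it for the invariants, we get for
each $(r,\gamma,\bd,\alpha)$ a linear form
$$\Lambda(\mathbf e)=\Lambda_0(\mathbf e)+\Lambda_\infty(\mathbf e)\in\FF\otimes\QQ(t),$$
where $\Lambda_0$ involves only the $N_d$ and $\Lambda_\infty$ only the $\Theta_m$. The sums
are finite by \eqref{bound}.

\begin{defi}
We call $\mathbf e$ a null sequence if $\Lambda(\mathbf e)\in\FF[t]$ for all
$(r,\gamma,\bd,\alpha)$.
\end{defi}

The solutions of the genus $g$ relations are obtained from the actual invariants by adding
null sequences with $N_d=0$ for $d\le0$. A $\QQ$-linear map $\FF\to\QQ$ sends null sequences
to null sequences, so it suffices to prove the theorems over one field $\FF$.

We single out two families of forms with $r=1$. Summing those with $\gamma=\emptyset$ and
$\alpha=1$ against $u^{d_0}v^{d_\infty}$, we get a series $L=L_0+L_\infty$. Summing those with
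$\gamma=(\zeta)$ and $\alpha=\eta_1$ against $u^{d_0}v^{d_\infty+1/5}$, we get
$L'=L_0'+L'_\infty$. The virtual dimensions of $\cW$ are $d_0+d_\infty+1-g$ and
$d_0+d_\infty+\frac65-g$, so $L$ and $L'$ are homogeneous in $(t,u,v)$, of degrees $g-1$ and
$g$. Put $\mathfrak O=\FF[[u/t,v/t]]$.

\begin{lemm}\label{shape}
\begin{enumerate}
\item There are $U\in t(1+\frac ut\mathfrak O)$ and $X\in\frac ut(1+\frac ut\mathfrak O)$,
independent of $g$, and $O\in u\,\mathfrak O$, such that
$$L_0(\mathbf e)=U^{g-1}\sum_dN_dX^d,\qquad L_0'(\mathbf e)=O\cdot L_0(\mathbf e).$$
\item Let $m=2g-2+5k$. The coefficients of $\Theta_m$ in $L_\infty$ and $L'_\infty$ are
$t^{g-1}(v/t)^k$ and $t^{g}(v/t)^k$, respectively, times units of $\mathfrak O$.
\end{enumerate}
\end{lemm}

\begin{proof}
We first bound the bidegrees of the tails that occur. The sections $(\mu,\varphi\nu)$
generate $\sL\otimes\sN$, so $d_0\ge0$. For a tail attached at level $0$ we have $d_0\ge1$,
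as $\mu$ vanishes at $x$ but not on the component through $x$.

Let $E$ be a maximal connected subcurve of the tail on which $\nu=0$. It does not contain
$x$. If it meets the rest of the tail in $n$ nodes, then $\deg\sN|_E\ge-(n-1)/5$, because
$\sN^{-5}|_E\cong\omega^{\log}_\sC|_E$ and $E$ has at most one marking. On the other branch
of each of these nodes, $\nu$ vanishes to order at least $1/5$. Hence $d_\infty\ge0$. If the
tail is attached at level $\infty$ at a node of type $k$, then $\nu$ also vanishes at $x$ to
order at least $k/5$, and $d_\infty\ge k/5$.

At level $0$, the factor (1) of Lemma \ref{trim} restricts to $t^{g-1-d}$ on the fibers of
$\varpi$. The formula for $L_0$ now follows from Lemma \ref{curve}. In $L_0'$ the stacky
marking lies on a tail, and $\eta_1$ adds to first order one more divisor term, of degree
$2g-2$, in Lemma \ref{curve}. This proves (1).

A vertex of level $\infty$ with $n$ special points has bidegree $(0,-(2g-2+n)/5)$. By
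\eqref{bound}, no unmarked tail has bidegree $(0,\frac15)$, and one of bidegree
$(0,\frac25)$ is irreducible. Exactly one of the latter is $T$-fixed: the curve $\PP(5,1)$,
with $\nu$ vanishing at $x$ and $\rho$ at the other fixed point. It has $H^1(\sU)=0$, so its
series in Lemma \ref{trim} is a ratio of non-zero weights at $\psi_i=0$. Thus the lowest
term of the coefficient of $\Theta_m$ comes from $m$ copies of this tail and no other tail,
and is non-zero. For $L'_\infty$ the lowest term has the marking on $\sC_v$, and contains the
additional factor $\int\eta_1=2g-2\neq0$. This proves (2).
\end{proof}

\section{MSP fields over a fixed curve}

Fix a smooth curve $C$ of genus $g$, a point $p\in C$ and an integer $a\ge0$. Let
$$A=\sO_C(ap),\qquad V=\bigoplus_{i=1}^5A_i=A\oplus A^{-1}\oplus\sO_C^{\oplus3}.$$
Let $G=\GG_m^5$ scale the summands, with weights $\lam=(\lam_1,\dots,\lam_5)$. We define
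$\cW_V$ as we defined $\cW$, except that $\sC$ comes with a degree one morphism
$c:\sC\to C$, and $\varphi\in H^0(\sL\otimes c^*V)$. Thus $\sC$ is a main component, with
coarse space $C$, with rational trees attached. The stack $\cW_V$ has the usual
$G\times T$-equivariant perfect obstruction theory. We use no cosection on it.

Since the markings are narrow, each quintic monomial gives
$$\rho\varphi^I\in H^0(\sC,\omega_\sC\otimes c^*A^I)=H^0(C,\omega_C\otimes A^I),$$
where $A^I$ is the corresponding product of the $A_i$. Its weight $\lam_I$ is non-zero and
does not involve $t$. The locus where all $\rho\varphi^I$ vanish is proper by
Proposition \ref{proper}. It contains the $G\times T$-fixed locus, so we can define
$I_V=\int_{[\cW_V]^\vir}\alpha\in\QQ(\lam,t)$ by localization.

\begin{lemm}\label{nopole}
We have $I_V\in\QQ(\lam)[t]$.
\end{lemm}

\begin{proof}
The denominator of $I_V$ is a product of characters. Let $\epsilon$ be a character
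involving $t$, and $K$ the identity component of its kernel. Every $\lam_I$ is non-trivial
on $K$, so $\cW_V^K$ is proper. By virtual localization on it,
$I_V=\int_{[\cW^K_V]^\vir}\alpha/e(N^\vir)$. Inverting $e(N^\vir)$ only requires inverting
characters that are non-trivial on $K$. So $I_V$ has no pole along $\epsilon=0$.
\end{proof}

Let $\Mbar_d$ be the stack of genus $g$ stable maps to the bundle of lines $\PP(V)$, of
degree one over $C$, for which the pullback $\sL$ of $\sO(1)$ has degree $d$. It is empty
for $d<-a$. Let $\cS_m$ be the fiber over $[C]\in\Mbar_g$ of the moduli of $5$-spin curves
with $m$ markings of type $2$. It is proper of dimension $m$. Define
$$N_d^V=\int_{[\Mbar_d]^\vir}\frac1{e_G\bigl(R\pi_*(\sL^{-5}\otimes\omega)\bigr)},\qquad
\Theta^V_m=\int_{\cS_m}\frac1{e_G\bigl(R\pi_*(\sL\otimes c^*V)\bigr)} .$$
These are the equivariant degrees of the analogues over $C$ of the stacks $\cM'$ with
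$\delta'=0$. Fixing the curve lowers the virtual dimension by $3g-3$, and $\deg V=0$. So
they are homogeneous rational functions of $\lam$, of degree $3g-3$.

From now on $\FF=\QQ(\lam_2,\dots,\lam_5)$. We expand these functions in $\FF((\lam_1))$.

\begin{prop}\label{polar}
For every $n\ge1$, the coefficient of $\lam_1^{-n}$ in $\mathbf e^V=(N_d^V,\Theta^V_m)$ is
a null sequence.
\end{prop}

\begin{proof}
We write $I_V$ as a sum of $G$-equivariant integrals over the $T$-fixed loci, and expand
each in homogeneous functions of $\lam$, with coefficients in $\QQ(t)$. As $T$ acts
trivially on $C$, the main component of a $T$-fixed field lies in a vertex.

If this vertex has level $1$, all $\rho\varphi^I$ vanish. The fixed locus is then proper,
and each homogeneous part of its contribution is a polynomial in $\lam$.

If it has level $0$ or $\infty$, the proof of Lemma \ref{trim} applies, with ordinary
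$G$-equivariant virtual pullbacks. Since $c^*V$ is constant on a tail, the tails now form
the bundles over $C$ associated with $V$ and the $GL_5$-stacks $\cY_i$. So the contribution
is the same sum of integrals as in Lemma \ref{trim}, with $\cM$ replaced by its analogue
over $C$, and with the series (2) replaced by their $GL_5$-equivariant lifts evaluated on
$V$. The resulting class $\beta$ has no denominators in $\lam$.

The equivariant cycle of $\cM$ is again pulled back by $\varpi$, because the two complexes
defining $N_d^V$ and $\Theta_m^V$ are. Write $\varpi_*\beta=\sum_{j\ge0}\beta_j$, with
$\beta_j$ a $G$-equivariant class of degree $j$ on $\cM'$. The integral of $\beta_j$ is
homogeneous in $\lam$, of degree
$$3g-3+j-\delta'\ \ge\ 3g-3.$$
By \eqref{delta}, equality holds only if $j=\delta'=0$. The class $\beta_0$ is the integral
of $\beta|_{\lam=0}$ over a fiber of $\varpi$. The non-equivariant Chern classes of $V$
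vanish, so this is the coefficient $\beta_0$ used to define $\Lambda$.

Hence the part of $I_V$ of degree $3g-3$ in $\lam$ is $\Lambda(\mathbf e^V)$ plus an element
of $\QQ(t)[\lam]$. It is a polynomial in $t$ by Lemma \ref{nopole}. Taking the coefficient
of $\lam_1^{-n}$ proves the proposition.
\end{proof}

\section{The existence of null sequences}

We next find the poles of $\mathbf e^V$ along $\lam_1=0$.

\begin{lemm}\label{poleN}
There are $h,y\in1+q\FF[[q]]$, independent of $g$ and $a$, such that the coefficient of
$\lam_1^{-(g-1+5a)}$ in $\sum N^V_dq^d$ is a non-zero multiple of $h^{g-1}(y/q)^a$.
\end{lemm}

\begin{proof}
We localize on $\Mbar_d$. The main component maps to a section $p_i=\PP(A_i)$, and rational
trees in the fibers are attached to it. Let $a_i=\deg A_i$. Without trees, the contribution is
\begin{equation}\label{pref}
q^{-a_i}\,\Pi_i,\qquad
\Pi_i=(5\lam_i)^{-(g-1+5a_i)}\prod_{j\ne i}(\lam_j-\lam_i)^{g-1+a_i-a_j}.
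\end{equation}
Using \eqref{seq}, the trees attached at one point contribute a series $S(\psi;\lam)$,
divisible by $q$ and independent of $g$ and $a$, in which $\lam_j$ is to be replaced by
$\lam_j+c_1(A_j)$. This gives
\begin{equation}\label{shift}
S+c_1(A)\,(\partial_{\lam_1}-\partial_{\lam_2})S .
\end{equation}
On a tree $H^0(\sP)=0$, so $\rho$ contributes only to numerators. The denominators of $S$
are weights of the diagonal torus of $PGL_5$, that is, linear forms whose coefficients sum
to zero. Thus $S$ is regular along $\lam_1=0$.

By Lemma \ref{curve}, the trees multiply \eqref{pref} by $P^{g-1}e^{aQ}$, where $P$ and $Q$
are independent of $g$ and $a$, and regular along $\lam_1=0$. Only $i=1$ gives a pole. We
take for $h$ and $y$ the values of the corresponding $P$ and $e^Q$ at $\lam_1=0$.
\end{proof}

\begin{lemm}\label{poleT}
The pole of $\Theta^V_m$ along $\lam_1=0$ has order at most
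$$n(m)=a+1-g+(4m+2g-2)/5 .$$
Equality holds in each of the following cases:
\begin{enumerate}
\item $a\ge1$ and $m=2g-2+5a$, in which case $n(m)=g-1+5a$;
\item $m$ is fixed and $a$ is sufficiently large.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $|\sL|$ be the round down of $\sL$ at the markings $x_i$, so that
$|\sL|^5\cong\omega(-\sum x_i)$. The complex $\mathcal R=R\pi_*(\sL\otimes c^*A)$ has rank
$\chi=a+1-g+(2g-2-m)/5$, and $n(m)=\chi+m$. The only factor of the integrand involving
$\lam_1$ is $\sum_j c_j(-\mathcal R)\lam_1^{-\chi-j}$. This gives the bound, with equality
if and only if $J=\int_{\cS_m}c_m(-\mathcal R)\neq0$.

(1) Let $\cZ$ be the cone over $\cS_m$ of sections $\varphi_1\in H^0(\sL\otimes c^*A)$. Its
virtual dimension is $n(m)$, which is also the dimension of $B=H^0(C,\omega_C\otimes A^5)$.
The morphism $\rho\varphi_1^5:\cZ\to B$ is homogeneous, and vanishes only on the zero
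section. So it is proper, and pushes $[\cZ]^\vir$ forward to $n_0[B]$ for some $n_0\in\QQ$.
Localization gives $J\lam_1^{-n(m)}=n_0(5\lam_1)^{-n(m)}$.

A general $\vartheta\in B$ has $m$ simple zeros. Consider a point of $\cZ$ over $\vartheta$.
At a non-special point of $\sC$ the order of $\rho\varphi_1^5$ is divisible by five. So over
each zero of $\vartheta$ there is a marking or a rational tree, and a tree carries at least
two markings. There are only $m$ markings. Hence there are no trees, the markings are the
zeros of $\vartheta$, and $\varphi_1$ trivializes $|\sL|\otimes A$. Conversely these data
define a point of $\cZ$. So the general fiber is finite and non-empty. Over an open subset
of $B$, $\cZ$ therefore has the expected dimension, and its virtual cycle is its fundamental
cycle. Thus $n_0>0$.

(2) In K-theory $\mathcal R=R\pi_*\sL+a\mathcal E$, where
$\mathcal E=R\pi_*(\sL\otimes Lc^*\sO_p)$. The locus in $\cS_m$ where a tree is attached
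over $p$ has codimension two. Away from it, $\mathcal E$ is the line bundle given by the
fiber of $|\sL|$ at $p$. Hence $c_1(\mathcal E)=-\frac15\sum_i\ev_i^*[p]$. Now
$c(-\mathcal R)=c(-R\pi_*\sL)\,c(\mathcal E)^{-a}$, so $J$ is a polynomial in $a$ whose
coefficient of $a^m$ is
$$\frac1{m!}\int_{\cS_m}(-c_1(\mathcal E))^m=5^{-m}\deg(\cS_m\to C^m)\ne0 .$$
This proves the lemma.
\end{proof}

For $a\ge0$ let $\mathbf e_a$ be the coefficient of $\lam_1^{-(g-1+5a)}$ in $\mathbf e^V$,
rescaled so that
\begin{equation}\label{ea1}
\sum_d N_d(\mathbf e_a)q^d=h^{g-1}(y/q)^a .
\end{equation}
It is a null sequence by Proposition \ref{polar}. By Lemma \ref{poleT},
\begin{equation}\label{ea2}
\Theta_m(\mathbf e_a)=0\ \text{ for }m<2g-2+5a,\qquad
\Theta_{2g-2+5a}(\mathbf e_a)\ne0\ \text{ for }a\ge1 .
\end{equation}

\begin{prop}\label{exist}
\begin{enumerate}
\item There is a null sequence with $N_d=0$ for $d<0$, and with arbitrarily prescribed
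$\Theta_m$, $m\le2g-2$.
\item There is a null sequence with $N_d=0$ for $d\le0$, and with arbitrarily prescribed
$\Theta_m$, $m<2g-2$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $a$ so large that for every $m\le2g-2$ the pole of $\Theta^V_m$ has order exactly
$n(m)\ge1$. As $n(m)$ increases with $m$, the coefficient of $\lam_1^{-n(m)}$ in
$\mathbf e^V$ is a null sequence with $\Theta_m\ne0$ and $\Theta_{m'}=0$ for $m'<m$. A
combination of these has the prescribed values, and has $N_d=0$ for $d<-a$.

By \eqref{ea1} we can subtract multiples of $\mathbf e_a,\dots,\mathbf e_1$ to make $N_d=0$
for $d<0$. By \eqref{ea2} this does not change $\Theta_m$ for $m\le 2g-2$. This proves (1).
For (2), we also subtract a multiple of $\mathbf e_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
A tail attached at level $0$ has $d_0\ge1$. So when $d_0=0$, no $N_d$ with $d>0$ occurs in
$\Lambda$, and $N_0$ occurs only through vertices without tails. Its coefficient is then
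$(t_1\cdots t_r)^{g-1}$ times a fiber integral of $\alpha$, which is a polynomial in $t$.
Thus these relations impose no condition involving $N_0$, and the theorem follows from
Proposition \ref{exist}(1).
\end{proof}

\section{Reduction to a quadratic equation}

It remains to show that there are no further null sequences. Let $r=1$, and put
$$H=U\,h(X)\in t\bigl(1+\tfrac ut\mathfrak O\bigr),\qquad
Y=y(X)/X\in\tfrac tu\bigl(1+\tfrac ut\mathfrak O\bigr).$$
These series do not depend on $g$. By Lemma \ref{shape} and \eqref{ea1},
\begin{equation}\label{L0}
L_0(\mathbf e_a)=H^{g-1}Y^a .
\end{equation}
We work in $R((t^{-1}))$, where $R=\FF[u^{\pm1},v^{\pm1}]$. The \emph{order} of a series is
the highest power of $t$ occurring in it.

\begin{prop}\label{quad}
There is a $\kappa\in\FF^\times$ such that, with $Z=\kappa v/(uY)$,
$$t=u(Y+Z),\qquad H=u(Y-Z).$$
\end{prop}

We postpone the proof to the next section, and deduce the two remaining theorems.
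By the proposition, symmetric polynomials in $Y$ and $Z$ lie in $R[t]$. With
$s=\kappa uv/t^2$, we have $H=t\sqrt{1-4s}$ and $2uY=t+H$. Hence
\begin{equation}\label{Ek}
H^{g-1}Y^{-k}=t^{g-1}(u/t)^kE_k(s),\qquad H^{g-1}Z^k=t^{g-1}(\kappa v/t)^kE_k(s).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Changing the sign of $\sqrt{1-4s}$ turns $E_k$, $k\ge1$, into a function with a pole at
$s=0$. So $E_k$ is not a polynomial, which proves the first assertion.

Both $H^{g-1}Y^k+L_\infty(\mathbf e_k)$ and $H^{g-1}Y^k+(-H)^{g-1}Z^k$ lie in $R[t]$.
Therefore
$$L_\infty(\mathbf e_k)\equiv(-H)^{g-1}Z^k \mod R[t].$$
For $k\ge g$ both sides have negative order, so they are equal.

Let $\mathbf e$ be any sequence with $N_d=0$ for $d<0$. We write
$$\sum_d N_dq^d=h^{g-1}\sum_{k\ge0}n_k(q/y)^k,\qquad
\Theta=\Theta^{\le}+\sum_{k\ge1}\theta_k\,\Theta(\mathbf e_k),$$
where $\Theta^\le$ is the truncation of $\Theta$ to $m\le2g-2$. Here $n_k$ is $N_k$ plus a
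combination of the earlier $N_d$. By \eqref{ea2}, $\theta_k$ is a non-zero multiple of
$\Theta_{2g-2+5k}$ plus a combination of the earlier $\Theta_m$. By \eqref{Ek}, modulo $R[t]$,
\begin{equation}\label{diag}
L(\mathbf e)\equiv L_\infty(\Theta^\le)
+t^{g-1}\sum_{k\ge0}n_k\Bigl(\frac ut\Bigr)^kE_k(s)
+(-t)^{g-1}\sum_{k\ge1}\theta_k\Bigl(\frac{\kappa v}t\Bigr)^kE_k(s).
\end{equation}
In these two sums, the monomial $u^{k+j}v^j$ occurs only in the term with $n_k$, and
$u^jv^{k+j}$ only in the term with $\theta_k$. For the stated $j$ their coefficients are
non-zero, and the power of $t$ is negative. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\mathfrak N$ be the space of null sequences with $N_d=0$ for $d<0$. We claim that an
$\mathbf e\in\mathfrak N$ with $\Theta^\le=0$ is zero.

By \eqref{diag}, $n_k=\theta_k=0$ for $k\ge1$. So $\Theta=0$, and
$L'(\mathbf e)=n_0\,OH^{g-1}$ by Lemma \ref{shape}. Suppose $n_0\ne0$. Then $P=OH^{g-1}$
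lies in $R[t]$, and has order at most $g-1$. Take $a>g$. Both
$L'(\mathbf e_a)=PY^a+L'_\infty(\mathbf e_a)$ and $P(Y^a+Z^a)$ lie in $R[t]$. Their
difference $L'_\infty(\mathbf e_a)-PZ^a$ has negative order, so it vanishes. But
$L'_\infty(\mathbf e_a)$ has order exactly $g-a$, by Lemma \ref{shape} and \eqref{ea2},
while $PZ^a$ has order at most $g-1-a$. This contradiction proves the claim.

By the claim and Proposition \ref{exist}(1),
$\dim\mathfrak N=|A_g|=\lfloor(2g-2)/5\rfloor+1$. As $N_0(\mathbf e_0)=1$, the subspace
$N_0=0$ has dimension $\lfloor(2g-2)/5\rfloor$. This is the number of $\Theta_m$ with
$m<2g-2$, and by Proposition \ref{exist}(2) they are coordinates on it.
\end{proof}

\section{Proof of Proposition \ref{quad}}

In this section $g\ge2$ varies. The first step uses only that the $\mathbf e_a$ are null.

\begin{lemm}\label{laurent}
There are $b,b',\kappa,\kappa'\in\FF$, with $\kappa\ne0$, such that
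$$t=uY+bu+\kappa v/Y,\qquad H=uY+b'u+\kappa'v/Y .$$
\end{lemm}

\begin{proof}
Let $a\ge g$. By Lemma \ref{shape} and \eqref{ea2}, the leading term of
$L_\infty(\mathbf e_a)$ is a non-zero multiple of $v^at^{g-1-a}$. By \eqref{L0},
$-L_\infty(\mathbf e_a)$ is the part of $H^{g-1}Y^a$ with negative powers of $t$. So for
$j\ge0$, the coefficient of $t^{-j-1}$ in $H^{g-1}Y^a$ is zero for $a>g+j$, and is a non-zero
multiple of $v^{g+j}$ for $a=g+j$.

We have $R((t^{-1}))=R((Y^{-1}))$. By the invariance of the formal residue, this coefficient
equals that of $Y^{-a-1}$ in
$$w_{g,j}=t^jH^{g-1}\,\frac{dt}{dY}.$$
Hence $w_{g,j}$ is a Laurent polynomial in $Y$, whose lowest term is a non-zero multiple of
$v^{g+j}Y^{-g-j-1}$.

It follows that $t=w_{2,1}/w_{2,0}$ and $H=w_{3,0}/w_{2,0}$ are rational functions of $Y$
over the fraction field of $R$. All $t^jH^{g-2}w_{2,0}$ are Laurent polynomials, so $t$ and
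$H$ have no poles other than $Y=0,\infty$. Their lowest terms are non-zero multiples of
$v/Y$. Finally, $uY/t$ and $H/t$ lie in $1+\frac ut\mathfrak O$, which gives the other terms.
\end{proof}

The constants are fixed by two small localization computations.

\begin{lemm}\label{first}
There is a $c\in\QQ$ such that for all $g,a\ge2$, in the series $(H/t)^{g-1}(uY/t)^a$ the
coefficient of $u/t$ is zero, and that of $uv/t^2$ is $c\,(2g-2+a)$.
\end{lemm}

\begin{proof}
We compute $I_V$ for $\gamma=\emptyset$, $\alpha=1$ and $\bd=(1-a,j)$, $j=0,1$, by
$G\times T$-localization. Since $d_0<0$, the main component of a fixed field is the section
$p_1$ of level $0$. Every tail attached to it has $d_0\ge1$. So there is exactly one tail,
and it has bidegree $(1,j)$.

Let $\mathcal T_j$ be the proper stack of tails of this bidegree whose value at $x$ lies
over $p_1\in\PP^4\subset\PP^5$, where $\PP^5$ has coordinates $[\varphi,\mu/\nu]$. It has
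virtual dimension $j-1$. Let
$$S_j(z)=\int_{[\mathcal T_j]^\vir}\frac1{-\psi_x-z},$$
a rational function computed by localization. Put $w=t-\lam_1$. By \eqref{pref} and
\eqref{shift}, integrating over the position of the tail gives
\begin{equation}\label{onetail}
I_V=\Pi_1\,w^{g-1+a}\Bigl((2g-2)\,\partial_zS_j+
a\,(\partial_{\lam_1}-\partial_{\lam_2})S_j\Bigr)\Big|_{z=0}.
\end{equation}
In bidegree $(-a,0)$ we have simply $I_V=\Pi_1w^{g-1+a}$. By the proof of
Proposition \ref{polar}, the coefficients we want are obtained from the bracket in
\eqref{onetail}, by setting $\lam_1=0$ and taking the part of degree zero in $\lam$.

The stack $\mathcal T_0$ is the $\PP^4$ of lines in $\PP^5$ through $p_1$. Its obstruction
bundle is $H^1(\sP)$. With $\tau=-\psi_x$,
$$S_0(z)=\int_{\PP^4}\frac{\prod_{k=1}^5(5\lam_1+k\tau)}{\tau-z}.$$
The integral of $\tau^i$ is zero for $0\le i\le3$, is a constant for $i=4$, and is regular
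along $\lam_1=0$ for $i<0$. So $S_0(0)$ is a constant plus $O(\lam_1^5)$, and
$\partial_zS_0(0)=O(\lam_1^4)$. The bracket vanishes at $\lam_1=0$, which proves the first
assertion.

On a fixed tail in $\mathcal T_1$, the component through $x$ has $\rho=0$. It is not
contracted, since otherwise it would carry two branches with $d_0\ge1$. So it is a
coordinate line of $\PP^5$, and the rest of the tail has bidegree $(0,1)$. There $\mu$ is
nowhere zero: otherwise it would vanish identically, and $\nu$ would trivialize $\sN$. Thus
the line joins $p_1$ to the point of level $1$, and $-\psi_x=w$ on all fixed loci. Hence
$$S_1(z)=\frac c{w-z},\qquad c=\deg\,[\mathcal T_1]^\vir\in\QQ .$$
The bracket is $c\,(2g-2+a)/w^2$, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{quad}]
By Lemma \ref{laurent}, the first coefficient in Lemma \ref{first} is $(g-1)(b'-b)-ab$.
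It vanishes for all $g,a\ge2$, so $b=b'=0$. The second coefficient is then
$(g-1)(\kappa'-\kappa)-a\kappa$. Comparing with $c\,(2g-2+a)$, we get $\kappa=-c$ and
$\kappa'=-\kappa$. This proves the proposition.
\end{proof}

\section{Appendix}

\begin{prop}\label{proper}
For fixed numerical data, the stack of tails is proper, and so is the locus
$\rho\varphi=0$ in $\cW_V$.
\end{prop}

\begin{proof}
On each irreducible component $E$ of such a field, $\rho=0$ or $\varphi=0$. Let
$(d_{0,E},d_{\infty,E})$ be its bidegree, and $w_E=\deg\omega^{\log}_\sC|_E$. We claim that if
$E$ is not the main component, then
\begin{equation}\label{bound}
4d_{0,E}+10d_{\infty,E}+3w_E\ge1 .
\end{equation}
We have $w_E\ge-1$ and $d_{0,E}\in\ZZ_{\ge0}$. If $\rho|_E=0$, then $d_{\infty,E}=0$, and
stability gives $d_{0,E}\ge1$ or $w_E\ge1$. If $\rho|_E\ne0$, the left side equals
$14d_{0,E}+2\deg\sP|_E+w_E$, with $\deg\sP|_E\in\ZZ_{\ge0}$. It could be non-positive only if
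$d_{0,E}=\deg\sP|_E=0$ and $w_E\le0$. Then $\rho$ is nowhere zero, $\mu$ is constant, and
$\deg\sN|_E=-w_E/5$. The scalings of $E$ (for $w_E=0$) or its translations (for $w_E=-1$)
would preserve the field, contradicting stability. This proves \eqref{bound}.

On the main component the left side of \eqref{bound} is at least $-4a$, and its sum over
all components is fixed. So the number of components is bounded. Their bidegrees are
bounded too, since $d_{0,E}\ge-a$, and $d_{\infty,E}$ is zero or at least $-w_E/5$.

Now cut the curve at its nodes. A component with $\rho=0$ has $\nu$ nowhere zero, so it is a
pointed stable map to $\PP^{4+r}$, or to the bundle $\PP(V\oplus\sO^{\oplus r})$ over $C$.
A component with $\varphi=0$ does not involve $V$. Labeling its scheme nodes (and $x$, if it
is a scheme point) by $(1,\varphi)$, it is an ordinary narrow MSP field with $\varphi=0$,
together with its morphism to $C$. That morphism is a point of $C$ or, for the main
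component, an identification of its stable model with $C$.

Both kinds of components have proper moduli, the second by \cite{CLLL,CGLL}. Hence our
stacks are of finite type. Given a family over a punctured disk, after a base change each
component has a unique stable limit. The identifications at the nodes extend uniquely,
because the values of the fields at a node lie in a separated stack. This verifies the
valuative criterion.
\end{proof}

Let $C$ be the domain of an unmarked stable map of genus $g\ge2$. Let $C[n]$ be the fiber
over this map of the morphism forgetting $n$ markings, with evaluations $\ev_i:C[n]\to C$.
The following is a standard consequence of the string, dilaton and divisor equations.

\begin{lemm}\label{curve}
The integral over $C[n]$ of a monomial in the $\psi_i$ and in pullbacks $\ev_i^*D$ of divisor
classes depends only on $g$ and the degrees of the $D$.

Further, let $\mathfrak m$ be an ideal of an $\mathfrak m$-adically complete $\QQ$-algebra,
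let $S_0,S_l\in\mathfrak m[[z]]$, and let $D_l$, $l\ge1$, be finitely many divisor classes.
Then
$$\sum_{n\ge0}\frac1{n!}\int_{C[n]}\prod_{i=1}^n
\Bigl(S_0(\psi_i)+\sum_l\ev_i^*D_l\cdot S_l(\psi_i)\Bigr)
=P^{g-1}\exp\Bigl(\sum_lQ_l\deg D_l\Bigr),$$
where $P\in1+\mathfrak m$ depends only on $S_0$, and $Q_l\in\mathfrak m$ depends only on
$S_0$ and, linearly, on $S_l$.
\end{lemm}

\begin{proof}
Since $\dim C[n]=n$, some marking of a monomial of degree $n$ carries degree at most one.
It is removed by the string, dilaton or divisor equation. This proves the first assertion
by induction.

Write $S=S_0+\sum D_lS_l$. By the string equation, the left side is unchanged when $S-z$ is
replaced by the part of $e^{\varepsilon/z}(S-z)$ with non-negative powers of $z$, for any
$\varepsilon\in\mathfrak m$. If $S_0=\sum s_kz^k$, we choose $\varepsilon$ solving
$\varepsilon=\sum s_k\varepsilon^k/k!$. The new $S_0$ then vanishes at $z=0$. Every factor now
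has positive degree, so only its linear part $\sigma\psi_i+\sum\sigma_l\,\ev_i^*D_l$
contributes. The dilaton and divisor equations give
$(1-\sigma)^{2-2g}\exp\bigl(\sum_l\sigma_l\deg D_l/(1-\sigma)\bigr)$.
\end{proof}

\end{document}
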